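\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\Capa}{\dot{\mathcal C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\diam}{diam}

\title[Distortion of capacities and Hausdorff measures]{A short proof of the quasiconformal distortion estimates for Riesz capacities and Hausdorff measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Astala, Clop, Tolsa, Uriarte-Tuero and Verdera on the distortion of Riesz capacities by planar quasiconformal mappings, for the full range of indices. The isoperimetric inequality replaces the weighted estimates for the Beurling transform, and the distortion of Hausdorff measures follows from the same lemma.
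\end{abstract}

\maketitle

\section{Introduction}

\noindent
An orientation preserving homeomorphism $\phi:\C\to\C$ of class $W^{1,2}_{loc}$ is called $K$-quasiconformal if
$$\|d\phi(z)\|^2\leq K\,J(z,\phi)$$
almost everywhere. Here $\|d\phi\|$ is the operator norm of the differential and $J$ is the Jacobian. Our reference for these mappings is \cite{AIM}.

\medskip\noindent
Astala \cite{Ast} deduced from his area distortion theorem that such a mapping sends a set of Hausdorff dimension $t\in(0,2)$ to a set of dimension at most $t'$, where
\begin{equation}\label{tt}
\frac1t-\frac12=K\left(\frac1{t'}-\frac12\right),
\end{equation}
and he asked whether $\cH^t(E)=0$ implies $\cH^{t'}(\phi(E))=0$. This was proved for $t'=1$ in \cite{ACMOU}, and in general by Lacey, Sawyer and Uriarte-Tuero \cite{LSUT}, through an estimate for Hausdorff contents.

\medskip\noindent
The Riesz capacities $\Capa_{\alpha,p}$, defined in \eqref{defcap} below, give a finer scale within each dimension. Their distortion was determined by Tolsa and Uriarte-Tuero \cite{TUT} when $t'=1$, and for all indices by Astala, Clop, Tolsa, Uriarte-Tuero and Verdera \cite{ACTUV}, who also showed that the indices cannot be improved. The purpose of this paper is to give a simpler proof of their result.

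\begin{theorem}[{\cite[Theorem 1.1]{ACTUV}}]\label{thmcap}
Suppose that $1<q<\infty$, $0<\beta q<2$ and $K\geq1$. Put $t'=2-\beta q$, define $t$ by \eqref{tt}, and define $p$ and $\alpha$ by
$$p-1=\frac{Kt}{t'}\,(q-1),\qquad \alpha p=2-t.$$
Then for every $K$-quasiconformal $\phi:\C\to\C$, every disk $B$ and every compact set $E\subset B$,
\begin{equation}\label{eqcap}
\frac{\Capa_{\beta,q}(\phi(E))}{\diam(\phi(B))^{t'}}\leq C(\beta,q,K)\left(\frac{\Capa_{\alpha,p}(E)}{\diam(B)^t}\right)^{\frac{t'}{Kt}}.
\end{equation}
\end{theorem}

\noindent
As in \cite{Ast} and \cite{EH}, the proof in \cite{ACTUV} splits $\phi$ into a factor which is conformal outside a family of squares and a factor which is conformal inside their images. The first factor is the difficult one. Following \cite{LSUT}, it is treated by a weighted $L^2$ estimate for the Beurling transform and a Neumann series, which converges only when $K$ is close to $1$. One must then write $\phi$ as a composition of many mappings of small dilatation, and carry through the composition a class of Hausdorff contents whose gauge functions vary from point to point. Volberg \cite{Vol} found a short proof of the weighted estimate of \cite{LSUT}, which simplifies one step of this scheme.

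\medskip\noindent
We keep the splitting into two factors, but we need no weighted estimate, no reduction to small dilatation and no gauge functions. The point is that it suffices to control the \emph{logarithm} of the expansion of the first factor, \emph{on average}. The isoperimetric inequality bounds this logarithm by an integral of the dilatation against a positive kernel, for every $K$, and the average is then estimated by changing the order of summation. The outcome is a pointwise comparison between the densities of a measure and those of its image (Lemma \ref{mainlem}). Theorem \ref{thmcap} follows by summing it over the scales.

\medskip\noindent
Taking an upper limit instead of a sum, we obtain the second theorem of \cite{ACTUV}, which is due to Tolsa \cite{Tol}.

\begin{theorem}\label{thmhaus}
Suppose that $0<t<2$ and $K\geq 1$, and define $t'$ by \eqref{tt}. Then for every $K$-quasiconformal $\phi:\C\to\C$, every disk $B$ and every Borel set $E\subset B$,
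\begin{equation}\label{eqhaus}
\frac{\cH^{t'}(\phi(E))}{\diam(\phi(B))^{t'}}\leq C(K,t)\left(\frac{\cH^t(E)}{\diam(B)^t}\right)^{\frac{t'}{Kt}}.
\end{equation}
\end{theorem}

\noindent
In \cite{ACTUV} the constant in \eqref{eqhaus} is written $C(K)$, although the proof given there allows it to depend on $t$ as well. Ours stays bounded while $t$ stays away from $2$; we do not claim uniformity as $t\to2$. Decomposing a set into bounded Borel pieces of finite measure gives the following consequence.

\begin{coro}
Let $\phi$, $t$ and $t'$ be as in Theorem \ref{thmhaus}. If a Borel set $E$ has $\sigma$-finite $\cH^t$ measure, then $\phi(E)$ has $\sigma$-finite $\cH^{t'}$ measure.
\end{coro}

\noindent
Several of our ingredients come from earlier work. Lemma \ref{lemiso} is the classical length--area argument, familiar from Morrey's H\"older estimate \cite{Mor} and from the Teichm\"uller--Wittich theorem \cite[Chapter V]{LV}. Lemma \ref{leminside} is Astala's argument with Jensen's and Harnack's inequalities \cite{Ast} (see also \cite{EH}, \cite{AN}); we include its proof. Our regular disks play the role of the packing conditions of \cite{LSUT} and \cite{ACTUV}, and the sum over annuli in Lemma \ref{lemoutside} also occurs in \cite[Section 3]{ACTUV} and \cite{Vol}. Wolff potentials were brought to this problem in \cite{TUT}, and upper densities in \cite{Tol}. What appears to be new is the use of the length--area bound in place of the weighted theory, together with the pointwise comparison that results from it.

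\medskip\noindent
Throughout, $B(x,r)$ is a closed disk, $\lambda D$ is the disk concentric with $D$ whose radius is $\lambda$ times larger, and $\D$ is the open unit disk. Lebesgue measure is denoted by $|\cdot|$ or $dm$. We write $p'$ and $q'$ for the conjugate exponents of $p$ and $q$, whereas $t'$ is always given by \eqref{tt}. The constants implicit in $\lesssim$ and $\simeq$ depend only on $K$ and the indices.

\section{Potentials, normalized mappings and regular disks}

\subsection{Strategy for the proof of Theorem \ref{thmcap}}
For $1<p<\infty$ and $0<\alpha p<2$, let $I_\alpha(z)=|z|^{\alpha-2}$. The Riesz capacity of a compact set $E$ is
\begin{equation}\label{defcap}
\Capa_{\alpha,p}(E)=\inf\bigl\{\|g\|_{L^p(\C)}^p:\ g\geq0,\ I_\alpha*g\geq\chi_E\bigr\}.
\end{equation}
It is invariant under isometries and homogeneous of degree $2-\alpha p$. The Wolff potential of a measure $\nu$ is
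$$\dot W^\nu_{\alpha,p}(x)=\int_0^\infty\left(\frac{\nu(B(x,r))}{r^{2-\alpha p}}\right)^{p'-1}\frac{dr}r.$$
By the dual description of capacity and Wolff's inequality (see \cite{HW} and \cite[Sections 2.5 and 4.5]{AH}),
\begin{equation}\label{wolff}
\Capa_{\alpha,p}(E)^{1-p'}\simeq\inf_\nu\int\dot W^\nu_{\alpha,p}\,d\nu,
\end{equation}
where $\nu$ ranges over the Borel probability measures on $E$, and both sides may be infinite.

Given a probability measure $\mu$ on $\phi(E)$, we pull it back to a measure $\nu$ on $E$. We shall show that, after a normalization,
$$\dot W^\nu_{\alpha,p}(x)\lesssim\dot W^\mu_{\beta,q}(\phi(x))$$
on a set carrying half of the mass of $\nu$. In view of \eqref{wolff}, this is enough.

\subsection{Standard facts on quasiconformal mappings}
For a homeomorphism $f$ of $\C$ and a disk $D=B(x,r)$, set
$$\ell_f(D)=\ell_f(x,r)=\min_{|z-x|=r}|f(z)-f(x)|,$$
and define $L_f(D)=L_f(x,r)$ in the same way with a maximum. Thus
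$$B(f(x),\ell_f(D))\subset f(D)\subset B(f(x),L_f(D)).$$
We use three facts, for which we refer to \cite[Chapters 3 and 5]{AIM}.

\smallskip
(a) \emph{Quasisymmetry.} There is a homeomorphism $\eta$ of $[0,\infty)$, depending only on $K$, such that every $K$-quasiconformal $f:\C\to\C$ satisfies
\begin{equation}\label{qs}
L_f(x,s)\leq\eta(s/r)\,\ell_f(x,r),\qquad x\in\C,\quad r,s>0.
\end{equation}

(b) \emph{The measurable Riemann mapping theorem.} Let $\sigma$ be a measurable function which vanishes outside $\D$, with $\|\sigma\|_\infty<1$. There is a unique quasiconformal $f$ with Beltrami coefficient $\bar\partial f/\partial f=\sigma$ and with $f(z)=z+O(1/z)$ at infinity. We call such mappings \emph{principal}. The mapping $f$ is $K$-quasiconformal exactly when $\|\sigma\|_\infty\leq\frac{K-1}{K+1}$. If $\sigma\in L^\infty$ depends holomorphically on a parameter, then so does $f(z)$, for each $z$.

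\smallskip
(c) \emph{Uniqueness.} If two quasiconformal mappings $f$ and $\psi$ have the same Beltrami coefficient on $D=B(x,r)$, then $g=f\circ\psi^{-1}$ is conformal in the interior of $\psi(D)$. Koebe's one-quarter theorem, applied to $g$ and to $g^{-1}$, then gives
\begin{equation}\label{koebe}
\tfrac14\,\ell_f(D)\leq|g'(\psi(x))|\,\ell_\psi(D)\leq4\,\ell_f(D).
\end{equation}

\subsection{Normalization}\label{secnorm}
If $K=1$, then $\phi$ is a similarity and both theorems are trivial. Moreover, \eqref{eqcap} and \eqref{eqhaus} are unchanged if $\phi$ is composed with similarities on either side. So from now on we assume that $\phi$ is $K$-quasiconformal and that
$$K>1,\qquad B=B(0,1/4),\qquad\diam(\phi(B))=1.$$
Notice that $B\subset B(x,1/2)\subset\D$ for every $x\in B$. We denote by $f$ the principal mapping whose Beltrami coefficient agrees with that of $\phi$ in $\D$.

\begin{lemma}\label{lemnorm}
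If $x\in B$ and $0<r\leq1/2$, then $L_\phi(x,r)\leq C(K)\,\ell_f(x,r)$.
\end{lemma}

\begin{proof}
We apply \eqref{koebe} to $\phi\circ f^{-1}$ on the disks $B(x,r)$ and $B(x,1/2)$. Together with \eqref{qs}, this gives
$$\frac{L_\phi(x,r)}{\ell_f(x,r)}\leq\eta(1)\,\frac{\ell_\phi(x,r)}{\ell_f(x,r)}\leq16\,\eta(1)\,\frac{\ell_\phi(x,1/2)}{\ell_f(x,1/2)}.$$
The circle $|z-x|=1/4$ meets $B$, so $\ell_\phi(x,1/2)\leq\eta(2)\,\ell_\phi(x,1/4)\leq\eta(2)$. Since $f$ is principal,
$$\frac1{2\pi i}\int_{|z-x|=2}\frac{f(z)-f(x)}{(z-x)^2}\,dz=1,$$
and hence $2\leq L_f(x,2)\leq\eta(4)\,\ell_f(x,1/2)$.
\end{proof}

\subsection{Regular disks}
Let $\nu$ be a finite Borel measure and let $0<\tau<2$. We say that a disk $D$ is \emph{regular} (for $\nu$ and $\tau$) if
\begin{equation}\label{regular}
\nu(2^nD)\leq2^{n\tau}\,\nu(D)\qquad\text{for all integers }n\geq1.
\end{equation}

\section{Quasiconformal distortion of densities}

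\subsection{Conformal outside}
For a quasiconformal mapping $\psi$ we write $K_\psi(z)=\|d\psi(z)\|^2/J(z,\psi)$. This function is defined almost everywhere, is at least $1$, and equals $1$ where $\psi$ is conformal.

\begin{lemma}\label{lemiso}
If $\psi$ is principal and $D=B(x,r)$, then
$$\log\frac{|\psi(D)|}{|D|}\leq\frac1\pi\int_{\C\setminus D}\frac{K_\psi(z)-1}{|z-x|^2}\,dm(z).$$
In particular, $|\psi(\D)|\leq\pi$.
\end{lemma}

\begin{proof}
Let $\overline K(s)$ be the mean of $K_\psi$ on the circle $|z-x|=s$, and let
$$A(s)=|\psi(B(x,s))|=\int_{B(x,s)}J(z,\psi)\,dm(z).$$
The function $A$ is positive and locally absolutely continuous on $(0,\infty)$. For almost every $s$, the mapping $\psi$ is absolutely continuous on $|z-x|=s$, and the isoperimetric and Cauchy--Schwarz inequalities give
$$4\pi A(s)\leq\left(\int_{|z-x|=s}\|d\psi\|\,|dz|\right)^2\leq2\pi s\,\overline K(s)\,A'(s).$$
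Therefore
$$-\frac d{ds}\log\frac{A(s)}{\pi s^2}\leq\frac2s\left(1-\frac1{\overline K(s)}\right)\leq\frac2s\,\bigl(\overline K(s)-1\bigr).$$
Since $\psi$ is principal, $A(s)/(\pi s^2)\to1$ as $s\to\infty$. Integrating from $r$ to $\infty$ proves the inequality. The last assertion is the case $D=\overline\D$.
\end{proof}

\noindent
The next lemma is our substitute for the weighted estimates. It says that a mapping which is conformal outside a family of regular disks expands them, in geometric mean, by a bounded factor.

\begin{lemma}\label{lemoutside}
Let $D_i=B(x_i,r_i)$ be finitely many disks, regular for $\nu$ and $\tau$, such that the disks $2D_i$ are pairwise disjoint. If $\psi$ is principal, $K$-quasiconformal, and conformal outside $\bigcup_iD_i$, then
$$\sum_i\nu(D_i)\log\frac{\ell_\psi(D_i)^2}{r_i^2}\leq\frac{36(K-1)}{2^{2-\tau}-1}\,\sum_i\nu(D_i).$$
\end{lemma}

\begin{proof}
Call the left hand side $S$. As $\pi\ell_\psi(D_i)^2\leq|\psi(D_i)|$, Lemma \ref{lemiso} yields
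$$S\leq\frac{K-1}\pi\sum_i\sum_{j\neq i}\nu(D_i)\int_{D_j}\frac{dm(z)}{|z-x_i|^2}.$$
If $i\neq j$, then $|x_i-x_j|>2r_i+2r_j$. So for $y\in D_i$ and $z\in D_j$ we have $|y-x_j|\leq\frac32|x_i-x_j|\leq3|z-x_i|$, and thus
$$\nu(D_i)\int_{D_j}\frac{dm(z)}{|z-x_i|^2}\leq9\pi r_j^2\int_{D_i}\frac{d\nu(y)}{|y-x_j|^2}.$$
Now we sum first in $i$, and split $\C\setminus D_j$ into dyadic annuli:
$$S\leq9(K-1)\sum_jr_j^2\int_{\C\setminus D_j}\frac{d\nu(y)}{|y-x_j|^2}\leq9(K-1)\sum_j\sum_{n\geq1}4^{1-n}\,\nu(2^nD_j).$$
By \eqref{regular}, the inner sum is at most $4\nu(D_j)/(2^{2-\tau}-1)$.
\end{proof}

\subsection{Conformal inside}
Recall that $f$ is the principal $K$-quasiconformal mapping fixed in Subsection \ref{secnorm}. Let $\sigma$ be its Beltrami coefficient.

\begin{lemma}\label{leminside}
Let $D_i=B(x_i,r_i)\subset\D$ be finitely many pairwise disjoint disks, with union $U$, and let $\psi$ be the principal mapping with Beltrami coefficient $\sigma\chi_U$. If $w_i>0$ and $\sum_iw_i=1$, then
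$$\sum_iw_i\log\frac{16\,w_i}{\ell_\psi(D_i)^2}\leq K\sum_iw_i\log\frac{256\,w_i}{\ell_f(D_i)^2}.$$
\end{lemma}

\begin{proof}
Put $k=\frac{K-1}{K+1}$. For $\lambda\in\D$, let $f_\lambda$ be the principal mapping with Beltrami coefficient
$$\sigma\chi_U+\frac\lambda k\,\sigma\chi_{\C\setminus U},$$
so that $f_0=\psi$ and $f_k=f$. By (b) and (c), the function $g_\lambda(\zeta)=f_\lambda(\psi^{-1}(\zeta))$ is holomorphic in $\lambda$, and is conformal in $\zeta$ in the interior of each $\psi(D_i)$. By Hartogs' theorem it is jointly holomorphic there. Hence the functions
$$a_i(\lambda)=g_\lambda'(\psi(x_i))\,\ell_\psi(D_i)$$
are holomorphic and have no zeros in $\D$. The sets $f_\lambda(D_i)$ are disjoint, so \eqref{koebe} and Lemma \ref{lemiso} give
$$\sum_i|a_i(\lambda)|^2\leq16\sum_i\ell_{f_\lambda}(D_i)^2\leq\frac{16}\pi\,|f_\lambda(\D)|\leq16.$$
By the concavity of the logarithm, the harmonic function
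$$u(\lambda)=\sum_iw_i\log\frac{16\,w_i}{|a_i(\lambda)|^2}\geq-\log\sum_i\frac{|a_i(\lambda)|^2}{16}$$
is therefore nonnegative in $\D$. Harnack's inequality gives
$$u(0)\leq\frac{1+k}{1-k}\,u(k)=K\,u(k).$$
It remains to note that $a_i(0)=\ell_\psi(D_i)$, and that $|a_i(k)|\geq\ell_f(D_i)/4$ by \eqref{koebe}.
\end{proof}

\subsection{The main lemma on distortion of densities}
We first combine the two factors to get an inequality for regular disks, in which the dimension $t$ plays no role.

\begin{lemma}\label{lemregular}
Let $0<\tau<2$ and let $\nu$ be a Borel probability measure on $B$. There is a Borel set $G\subset B$ with $\nu(G)\geq1/2$ such that every regular disk $D=B(x,r)$ with $x\in G$ and $r\in\{2^{-1},2^{-2},\dots\}$ satisfies
\begin{equation}\label{key}
\frac{\nu(D)}{r^2}\leq C_0\left(\frac{\nu(D)}{L_\phi(D)^2}\right)^K,
\end{equation}
where $C_0$ depends only on $K$ and $\tau$.
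\end{lemma}

\begin{proof}
The constant $C_0$ will be chosen at the end. Call a disk $B(x,2^{-n})$, with $x\in B$ and $n\geq1$, \emph{bad} if it is regular and \eqref{key} fails for it. Bad disks have positive measure. The set $Z$ of their centers is Borel, because $\nu(B(x,r))$ and $L_\phi(x,r)$ are Borel functions of $x$. We shall take $G=B\setminus Z$, so let us suppose that $\nu(Z)>1/2$ and derive a contradiction.

Apply the $5r$-covering theorem \cite[Theorem 2.1]{Mat} to the doubles of the bad disks. It gives countably many bad disks $D_i=B(x_i,r_i)\subset\D$ such that the $2D_i$ are pairwise disjoint and the $10D_i$ cover $Z$. By regularity, $\nu(10D_i)\leq\nu(16D_i)\leq2^8\nu(D_i)$. So after discarding all but finitely many of them, we still have
$$M:=\sum_i\nu(D_i)>2^{-9}.$$
Set $w_i=\nu(D_i)/M$, and let $\psi$ be as in Lemma \ref{leminside}. Using first Lemma \ref{lemoutside}, and then Lemmas \ref{leminside} and \ref{lemnorm}, we get
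\begin{equation}\label{entropy}
\sum_iw_i\log\frac{w_i}{r_i^2}\leq\sum_iw_i\log\frac{w_i}{\ell_\psi(D_i)^2}+C\leq K\sum_iw_i\log\frac{w_i}{L_\phi(D_i)^2}+C_1,
\end{equation}
where $C$ and $C_1$ depend only on $K$ and $\tau$. On the other hand, since $D_i$ is bad,
$$\log\frac{w_i}{r_i^2}>K\log\frac{w_i}{L_\phi(D_i)^2}+\log\bigl(C_0M^{K-1}\bigr)$$
for every $i$. If $C_0=2^{9(K-1)}e^{C_1}$, this contradicts \eqref{entropy}.
\end{proof}

\noindent
Now fix $0<t<2$, and write
$$\kappa=\frac{Kt}{t'},\qquad\ve=1-\frac t2.$$
Multiplying \eqref{tt} by $t$, we see that $\kappa=\ve+Kt/2$. Given a Borel probability measure $\mu$ on $\phi(B)$, we denote by $\nu$ its pullback, $\nu(X)=\mu(\phi(X))$. For $x\in B$ and $n\geq1$ we put $R_n(x)=L_\phi(x,2^{-n})$ and consider the densities
$$\theta_n(x)=\frac{\nu(B(x,2^{-n}))}{2^{-nt}},\qquad\wt\theta_n(x)=\frac{\mu\bigl(B(\phi(x),R_n(x))\bigr)}{R_n(x)^{t'}}.$$

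\begin{lemma}\label{mainlem}
There is a Borel set $G\subset B$ with $\nu(G)\geq1/2$ such that
\begin{equation}\label{main}
\theta_n(x)\leq C(K,t)\max_{1\leq j\leq n}2^{-\ve(n-j)}\,\wt\theta_j(x)^\kappa
\end{equation}
for all $x\in G$ and $n\geq1$.
\end{lemma}

\begin{proof}
Let $G$ be given by Lemma \ref{lemregular} with $\tau=t+\ve<2$. Fix $x\in G$ and $n\geq1$, and consider the numbers
$$2^{j\tau}\,\nu(B(x,2^{-j})),\qquad j\in\mathbb Z,\quad j\leq n.$$
For $j\leq1$ they equal $2^{j\tau}$, because $B\subset B(x,1/2)$. So their maximum is attained at some $j$ with $1\leq j\leq n$. By maximality, the disk $D=B(x,2^{-j})$ is regular, and
$$\theta_n(x)\leq2^{-\ve(n-j)}\,\theta_j(x).$$
Raise \eqref{key} to the power $t/2$ and multiply it by $\nu(D)^\ve$. This gives
$$\theta_j(x)\leq C_0^{t/2}\,\frac{\nu(D)^{\ve+Kt/2}}{R_j(x)^{Kt}}=C_0^{t/2}\left(\frac{\mu(\phi(D))}{R_j(x)^{t'}}\right)^\kappa\leq C_0^{t/2}\,\wt\theta_j(x)^\kappa,$$
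since $\phi(D)\subset B(\phi(x),R_j(x))$.
\end{proof}

\section{Distortion of Riesz capacities}

\begin{proof}[\bf Proof of Theorem \ref{thmcap}]
We work under the normalization of Subsection \ref{secnorm}, and we may assume that $\Capa_{\beta,q}(\phi(E))>0$. The definition of $p$ says that
\begin{equation}\label{pq}
\kappa\,(p'-1)=q'-1.
\end{equation}
Let $\mu$ be a Borel probability measure on $\phi(E)$. Take $\nu$ and $G$ as in Lemma \ref{mainlem}, and fix $x\in G$.

In the integral that defines $\dot W^\nu_{\alpha,p}(x)$, the interval $[2^{-n-1},2^{-n}]$ contributes at most a constant times $\theta_n(x)^{p'-1}$. The interval $[1/2,\infty)$, on which $\nu(B(x,r))=1$, contributes a constant times $\theta_1(x)^{p'-1}$. So by \eqref{main} and \eqref{pq},
\begin{align*}
\dot W^\nu_{\alpha,p}(x)\lesssim\sum_{n\geq1}\theta_n(x)^{p'-1}&\lesssim\sum_{n\geq1}\sum_{j=1}^n2^{-\ve(p'-1)(n-j)}\,\wt\theta_j(x)^{q'-1}\\
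&\lesssim\sum_{j\geq1}\wt\theta_j(x)^{q'-1}.
\end{align*}
Writing $R_j=R_j(x)$, we have
$$\wt\theta_j(x)^{q'-1}\lesssim\int_{R_j}^{2R_j}\left(\frac{\mu(B(\phi(x),s))}{s^{t'}}\right)^{q'-1}\frac{ds}s.$$
Choose $N=N(K)$ with $\eta(2^{-N})\leq1/2$. By \eqref{qs}, $R_i\leq R_j/2$ whenever $i\geq j+N$. Thus no point belongs to more than $N$ of the intervals $(R_j,2R_j)$, and we conclude that
$$\dot W^\nu_{\alpha,p}(x)\lesssim\dot W^\mu_{\beta,q}(\phi(x)),\qquad x\in G.$$

The probability measure $\nu_0=\nu|_G/\nu(G)$ is carried by $E$ and satisfies $\nu_0\leq2\nu$. Hence, by \eqref{wolff},
$$\Capa_{\alpha,p}(E)^{1-p'}\lesssim\int\dot W^{\nu_0}_{\alpha,p}\,d\nu_0\leq2^{p'}\int_G\dot W^\nu_{\alpha,p}\,d\nu\lesssim\int\dot W^\mu_{\beta,q}\,d\mu.$$
Taking the infimum over $\mu$ and using \eqref{wolff} again, we obtain
$$\Capa_{\alpha,p}(E)^{1-p'}\lesssim\Capa_{\beta,q}(\phi(E))^{1-q'}.$$
By \eqref{pq} this means that $\Capa_{\beta,q}(\phi(E))\lesssim\Capa_{\alpha,p}(E)^{1/\kappa}$, which is \eqref{eqcap}.
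\end{proof}

\section{Distortion of Hausdorff measures}

\noindent
We define $\cH^s$ by means of the sums $\sum_i\diam(X_i)^s$, and recall three classical facts \cite[Chapters 6 and 8]{Mat}.

\smallskip
(i) If $X\subset\C$ is Borel, then $\cH^s(X)$ is the supremum of $\cH^s(F)$ over the compact sets $F\subset X$ with $\cH^s(F)<\infty$.

\smallskip
(ii) If $F$ is compact and $\cH^s(F)<\infty$, then for $\cH^s$-almost every $y\in F$ we have $\limsup_{r\to0}r^{-s}\,\cH^s(F\cap B(y,r))\leq2^s$.

\smallskip
(iii) If $\nu$ is a finite Borel measure and $\limsup_{r\to0}r^{-s}\,\nu(B(x,r))\leq\Lambda$ at every point $x$ of a Borel set $X$, with $0<\Lambda<\infty$, then $\nu(X)\leq\Lambda\,\cH^s(X)$.

\begin{proof}[\bf Proof of Theorem \ref{thmhaus}]
We normalize as in Subsection \ref{secnorm}. By (i), it is enough to show that $\cH^{t'}(F)^\kappa\lesssim\cH^t(E)$ for every compact $F\subset\phi(E)$ with $0<\cH^{t'}(F)<\infty$.

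Apply Lemma \ref{mainlem} to $\mu=\cH^{t'}|_F/\cH^{t'}(F)$. Since $R_j(x)\to0$, (ii) shows that
$$\limsup_{j\to\infty}\wt\theta_j(x)\leq\frac{2^{t'}}{\cH^{t'}(F)}$$
for $\nu$-almost every $x$. In \eqref{main}, the term corresponding to any fixed $j$ tends to $0$ as $n\to\infty$. So for $\nu$-almost every $x\in G$,
$$\limsup_{r\to0}\frac{\nu(B(x,r))}{r^t}\leq2^t\limsup_{n\to\infty}\theta_n(x)\lesssim\limsup_{j\to\infty}\wt\theta_j(x)^\kappa\lesssim\cH^{t'}(F)^{-\kappa}.$$
As $\nu$ is carried by $E$, (iii) now gives
$$\tfrac12\leq\nu(G\cap E)\lesssim\cH^{t'}(F)^{-\kappa}\,\cH^t(E),$$
as required.
\end{proof}

\begin{remark}
The estimate of \cite{LSUT} for the Hausdorff contents $\cM^t$ follows in the same way. Let $E\subset B$ be compact, with $\cM^{t'}(\phi(E))>0$. Frostman's lemma provides a probability measure $\mu$ on $\phi(E)$ such that $\mu(B(y,s))\lesssim s^{t'}/\cM^{t'}(\phi(E))$ for all $y$ and $s$. By \eqref{main}, we have $\nu(B(x,r))\lesssim\cM^{t'}(\phi(E))^{-\kappa}\,r^t$ for all $x\in G$ and $r>0$. Summing over any covering of $G\cap E$, we get $\cM^{t'}(\phi(E))^\kappa\lesssim\cM^t(E)$.
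\end{remark}

\end{document}
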